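\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.}

\title{Martingales for practical purposes\\ and optional stopping constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A process of length $n$ is a martingale when it satisfies exponentially many optional stopping identities. Aldous asked what remains of this property if one keeps only polynomially many stopping times, or only the practical ones. We answer both questions.

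For prices on a fixed grid we exhibit explicit polynomial families of stopping times which force the process to be close to a martingale in total variation. We then determine the exact limit of the stopping bias left by the best family of $n^\alpha$ stopping times. For every $\alpha>1$ it is a prophet's expected gain after $\lceil\alpha\rceil$ steps of the gambler's ruin walk. For $[0,1]$-valued processes, $n^{\Theta(\varepsilon^{-2}\log(1/\delta))}$ stopping times are necessary and sufficient to force uniform $\varepsilon$-closeness to a martingale with probability $1-\delta$.

For non-integer $\alpha>1$, the stopping times computed by circuits of size $n^\alpha$ leave the same limiting bias. Finally, for walks with steps in $\{-1,0,1\}$, all martingales for practical purposes are computationally indistinguishable from true martingales if and only if $\PSPACE\subseteq\Ppoly$.

\vspace{2mm}
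{\it Key-words:} martingales, optional stopping, market efficiency, prophet inequalities, expanders, computational indistinguishability.
\end{abstract}

\section{Introduction}

The martingale property is the usual mathematical expression of market efficiency, see \cite{Sam}. An integrable process $(X_0,\dots,X_n)$ starting at $x$ is a martingale exactly when
\begin{equation}\label{os}
E[X_T]=x
\end{equation}
for every stopping time $T$. Even on a finite state space these are exponentially many conditions, and most of them refer to selling rules that no trader could write down.

For this reason Aldous \cite{Ald} posed the problem of describing \emph{martingales for practical purposes}. The problem has two forms. One asks to make sense of a definition in which only practical stopping times are used in \eqref{os}. The other asks what can be said when only polynomially many constraints are imposed, and whether some natural choice of stopping times $T_1,\dots,T_{\mathrm{poly}(n)}$ gives a tractable class of processes.

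\vspace{2mm}
The closest earlier work known to us is \cite{HLV}. There, market efficiency is defined relative to the traders' resources, and a parity example shows that a longer memory may reveal profits invisible to a shorter one. Hardness results for market prediction and option pricing are found in \cite{AFFKK, BP}. These works do not measure how far from a martingale a process can be once it has passed a restricted family of tests, and we know of no earlier answer to the questions of \cite{Ald}.

To see where the difficulty lies, consider a price which makes one fair move at a random date, and much later a second move. The direction of the second move can be any function of the first date, for instance its parity. The dates of the moves thus carry a message about the future, and $m$ moves can carry about $n^m$ different messages. In the opposite direction, a martingale on a bounded grid is unlikely to move many times, however large $n$ is. Our results make the balance between these two effects exact.

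\vspace{2mm}
The two forms of the problem are treated in Section \ref{S2} and Section \ref{S3}.

\vspace{2mm}
Section \ref{S2} concerns families of stopping times chosen in advance. We first take prices in $\{0,\dots,L\}$, as in a prediction market. We judge a family by the largest violation of \eqref{os} that it fails to exclude, and call $W(n,N)$ the best value attainable with $N$ stopping times. Subsection \ref{S21} gives an explicit family of size $O(n^m)$. Every process satisfying its constraints is close to a martingale in total variation, with an error exponentially small in $m$ and independent of $n$.

In Subsection \ref{S22} we show that about $n^{m-1}\log^4n$ stopping times control the violation almost as well. Here we adapt the expander method of sparse recovery \cite{BGIKS}. The new difficulty is that each measurement has to be realised by stopping times. In Subsection \ref{S23} we prove a matching lower bound, valid for arbitrary linear constraints. We arrive at our main result, Theorem \ref{main}:
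$$
\lim_{n\to\infty}W(n,n^\alpha)=\max\Big\{E\big[g(S_{\lceil\alpha\rceil})\big],\,E\big[g(L-S_{\lceil\alpha\rceil})\big]\Big\},\qquad \alpha>1.
$$
Here $S$ is the simple random walk absorbed at $0$ and $L$, and $g(z)=z\sum_{z<y\le L}1/y$. In Subsection \ref{S24} we remove the grid and find the order of the optimal exponent for uniform approximation by a martingale.

\vspace{2mm}
Section \ref{S3} concerns stopping times computed by small circuits. Subsection \ref{S31} shows that, on a fixed grid, the two forms of the problem lead to the same limit. In Subsection \ref{S32} the range of the price grows with $n$, and we ask whether a martingale for practical purposes must look like a true martingale to every efficient observer. For steps in $\{-1,1\}$ this is the content of Yao's next-bit theorem \cite{Yao}. We prove that, once the step $0$ is allowed, the statement is equivalent to $\PSPACE\subseteq\Ppoly$.

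\section{Polynomially many stopping times}\label{S2}

We fix integers $L\ge3$ and $0<x<L$. Let $\Omega_n$ be the set of paths $(\omega_0,\dots,\omega_n)$ in $\{0,\dots,L\}$ with $\omega_0=x$. Let $X$ be the coordinate process and $(\F_t)_t$ its filtration. A process is identified with its law $P$ on $\Omega_n$. Stopping times take values in $\{0,\dots,n\}$.

\begin{definition}
The \emph{bias} of $P$ is
$$\Delta(P):=\max_T\big|E_P[X_T]-x\big|,$$
where $T$ ranges over all stopping times. For a family $\Tt$ of stopping times, $\Cc(\Tt)$ is the set of laws satisfying \eqref{os} for all $T\in\Tt$. The \emph{residual bias} of $N$ stopping times is
$$W(n,N):=\min_{|\Tt|\le N}\ \max_{P\in\Cc(\Tt)}\Delta(P).$$
\end{definition}

Thus $\Delta(P)=0$ if and only if $P$ is a martingale, and $\Cc(\Tt)$ is a convex polytope containing all martingales.

Let $(S_m)_m$ be the simple symmetric random walk started at $x$ and absorbed at $0$ and $L$. We set
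$$
g(z):=z\sum_{y=z+1}^L\frac1y,\qquad w_m:=\max\big\{E[g(S_m)],\,E[g(L-S_m)]\big\},
$$
and we write $p_m$ for the probability that $0<S_m<L$. The function $g$ is the grid version of the function $-z\log z$ in the prophet inequality for bounded martingales, see \cite{DP,HK}. It vanishes at $0$ and $L$. It is strictly concave, since $g(z+1)-g(z)=\sum_{y>z}1/y-1$. Hence $(w_m)_m$ is strictly decreasing. Moreover,
$$E[\sin(\pi S_m/L)]=\cos^m(\pi/L)\sin(\pi x/L),$$
so both $w_m$ and $p_m$ are of order $\cos^m(\pi/L)$, up to factors depending on $L$ only.

When we work on the grid, the constants denoted by $C$ or implied by $O(\cdot)$ may depend on $L$ and $m$, but not on $n$.

\subsection{Moves, trades, and a tractable class.}\label{S21}

The times of the successive \emph{moves} are $\tau_0:=0$ and
$$\tau_{j+1}:=\min\{t>\tau_j:\ X_t\ne X_{t-1}\},\qquad \min\emptyset=\infty.$$
We put $\sigma_j:=\tau_j\wedge n$, $Y_j:=X_{\sigma_j}$ and $A_j:=\{\tau_j\le n\}$.

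A \emph{trade} is a triple $(T,T',B)$, where $T\le T'$ are stopping times and $B\in\F_T$. We associate with it the two stopping times $T$ and $T'1_B+T1_{B^c}$. If both satisfy \eqref{os} up to an error $\eta$, then $|E[(X_{T'}-X_T)1_B]|\le2\eta$.

\begin{definition}
For $m\ge0$, the family $\Uu_m$ consists of the stopping times associated with the following trades:
\begin{enumerate}
\item[a)] $(\sigma_j,\sigma_{j+1},A_j\cap\{Y_j=z\})$, for $0\le j<m$ and $0\le z\le L$;
\item[b)] $(\sigma_m,\rho_y,A_m\cap\{Y_m<y\})$, for $1\le y\le L$, where $\rho_y:=\min\{t\ge\sigma_m:X_t\ge y\}\wedge n$;
\item[c)] the trades of b) with $X$ replaced by $L-X$.
\end{enumerate}
The family $\Nn_m$ is obtained by adding the trades $(t,t+1,B)$, where $t<n$ and $B$ is an atom of $\F_t$ on which fewer than $m$ moves have occurred.
\end{definition}

We have $|\Uu_m|\le2m(L+1)+4L$ and $|\Nn_m|=O(n^m)$. The first lemma says that the bounded family $\Uu_m$ controls everything that happens after the $m$-th move.

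\begin{lemma}\label{tail}
Let $\eta\ge0$ and assume that $|E_P[X_T]-x|\le\eta$ for all $T\in\Uu_m$. Then $P(A_{m+1})\le p_m+C\eta$ and, for every stopping time $T$,
$$\big|E_P[X_T-X_{T\wedge\sigma_m}]\big|\le w_m+C\eta.$$
\end{lemma}

\begin{proof}
\step1 We claim that, for every concave $\varphi\ge0$ on $\{0,\dots,L\}$,
\begin{equation}\label{comp}
E_P[\varphi(Y_m)1_{A_m}]\le E[\varphi(S_m)]+C_\varphi\eta .
\end{equation}
Let $K$ be the transition operator of $S$. Put $c(z):=2\varphi(z)-\varphi(z-1)-\varphi(z+1)\ge0$ for $0<z<L$, and $c(0)=c(L):=0$. Then $K\varphi=\varphi-c/2$ has second difference $-(c(z-1)+c(z+1))/2$. So $K\varphi$ is again concave and non-negative.

For each $z$ there is a slope $a_z$ such that
$$\varphi(y)\le K\varphi(z)+a_z(y-z),\qquad y\ne z.$$
For $0<z<L$ we take the secant through $z-1$ and $z+1$. For $z\in\{0,L\}$ we take a supporting line. On $A_j\cap\{Y_j=z\}$ it follows that
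$$\varphi(Y_{j+1})1_{A_{j+1}}\le K\varphi(z)+a_z(Y_{j+1}-Y_j).$$
Indeed $Y_{j+1}\ne z$ on $A_{j+1}$, while outside $A_{j+1}$ the inequality reads $0\le K\varphi(z)$. The trades a) now give
$$E_P[\varphi(Y_{j+1})1_{A_{j+1}}]\le E_P[K\varphi(Y_j)1_{A_j}]+2\eta\sum_z|a_z|,$$
and \eqref{comp} follows by iteration.

\step2 For $1\le y\le L$ let $B_y:=A_m\cap\{Y_m<y\le\max_{t\ge\sigma_m}X_t\}$. We have $X_{\rho_y}\ge y$ on $B_y$ and $X_{\rho_y}\ge0$ everywhere. The trades b) therefore give
\begin{equation}\label{doob}
yP(B_y)\le E_P\big[Y_m1_{A_m\cap\{Y_m<y\}}\big]+2\eta .
\end{equation}
On every path $X_T-X_{T\wedge\sigma_m}\le\sum_y1_{B_y}$. By \eqref{doob} and \eqref{comp},
$$E_P[X_T-X_{T\wedge\sigma_m}]\le E_P[g(Y_m)1_{A_m}]+C\eta\le E[g(S_m)]+C\eta.$$
The same argument for $L-X$ gives the bound in the other direction.

\step3 With $y=1$, \eqref{doob} gives $P(A_{m+1}\cap\{Y_m=0\})\le2\eta$. The same holds for $Y_m=L$. We conclude by applying \eqref{comp} to the concave function $1_{\{0<z<L\}}$.
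\end{proof}

\begin{proposition}\label{natural}
Let $P\in\Cc(\Nn_m)$. Then $\Delta(P)\le w_m$, and there is a martingale law $Q$ on $\Omega_n$ such that, for all $B\subseteq\Omega_n$,
$$|P(B)-Q(B)|\le p_m\le\frac{\cos^m(\pi/L)}{\sin(\pi/L)}.$$
\end{proposition}

\begin{proof}
The trades $(t,t+1,B)$ say that $(X_{t\wedge\sigma_m})_t$ is a $P$-martingale. Let $Q$ be its law. The stopped process coincides with $X$ outside $A_{m+1}$. Both assertions then follow from Lemma \ref{tail} with $\eta=0$.
\end{proof}

So $\Cc(\Nn_m)$ is a class of the kind requested in \cite{Ald}. It is defined by polynomially many explicit stopping times. Every probability bound valid for all martingales on the grid holds on this class with an additive error $p_m$.

\subsection{Saving a factor of almost $n$.}\label{S22}

The family $\Nn_m$ tests each possible date of the $m$-th move separately. We now test sums over dyadic intervals of dates, and many such sums at once. Dyadic decomposition combined with hashing is standard for range queries, see \cite{CM}. See also \cite{KMR} for the related low-rank approximation of triangular matrices.

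The next lemma is the null-space property of expanders, and Step 2 of its proof is the argument of \cite{BGIKS}. We give the details because we need an additional injectivity property.

\begin{lemma}\label{hash}
Let $U=\Gamma\times\Dd$ with $|\Gamma|\le n$ and $|\Dd|\le2n$. Let $s\ge n$ be an integer, let $0<\theta\le1/4$, and put
$$d:=\lceil\theta^{-1}\log(6n^2)\rceil,\qquad b:=\lceil32s/\theta\rceil.$$
There are maps $h_1,\dots,h_d:U\to\{1,\dots,b\}$, injective on each set $\{\pi\}\times\Dd$, with the following property. If $z\in\mathbb R^U$ has sum zero on every \emph{bucket} $h_r^{-1}(v)$, then
$$\sum_{i\in V}|z_i|\le4\theta\|z\|_1\qquad\text{for all }V\subseteq U\text{ with }|V|\le s.$$
\end{lemma}

\begin{proof}
\step1 Put $\lambda(V):=\sum_r(|V|-|h_r(V)|)$. We find maps such that
\begin{equation}\label{exp}
\lambda(V)\le\theta d|V|\qquad\text{whenever }|V|\le2s.
\end{equation}
Choose the $h_r(\pi,\cdot)$ as independent uniform injections. Fix $V$ with $1\le|V|=k\le2s$, and reveal the $dk$ values $h_r(i)$, $i\in V$, one at a time. Given the previous ones, each value is uniform on a set of at least $b-2n\ge b/2$ points. So it repeats an earlier value of the same map with probability at most $4s/b\le\theta/8$. The number of repetitions is $\lambda(V)$. With $q:=\lceil\theta dk\rceil$, the probability that $\lambda(V)\ge q$ is at most
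$$\binom{dk}{q}\Big(\frac\theta8\Big)^q\le\Big(\frac e8\Big)^q\le e^{-\theta dk}\le(6n^2)^{-k}.$$
There are at most $(2n^2)^k$ sets of size $k$, and $\sum_{k\ge1}3^{-k}<1$. Hence \eqref{exp} holds for some choice of the maps.

\step2 Order $U$ by decreasing $|z_i|$ and cut it into consecutive blocks $V_0,V_1,\dots$ of size $s$, the last one possibly smaller. Write $Z_l:=\sum_{i\in V_l}|z_i|$. It suffices to bound $Z_0$. Give each pair $(i,r)$ the weight $|z_i|$.

Call $(i,r)$ \emph{late} if $h_r(i)=h_r(i')$ for an earlier $i'$. By \eqref{exp}, the first $k\le s$ indices account for at most $\theta dk$ late pairs. By summation by parts, the late pairs with $i\in V_0$ have total weight $\Lambda\le\theta dZ_0$.

For $l\ge1$, at most $\lambda(V_0\cup V_l)\le2\theta ds$ pairs satisfy $i\in V_l$ and $h_r(i)\in h_r(V_0)$. Each has weight at most $Z_{l-1}/s$. Summing over $l$, these pairs have total weight $\Lambda'\le2\theta d\|z\|_1$.

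In a bucket that meets $V_0$, the weight of the first element is at most the total weight of the others. Summing over these buckets gives $dZ_0-\Lambda\le\Lambda+\Lambda'$. Thus $(1-2\theta)Z_0\le2\theta\|z\|_1$.
\end{proof}

A \emph{pattern} $\pi$ of length $j$ is a possible value of $(\tau_1,Y_1,\dots,\tau_j,Y_j)$ with $\tau_j\le n$. There are at most $(Ln)^j$ of them. Let $B_\pi\in\F_{\sigma_j}$ be the corresponding event, and let $\omega^\pi$ be the path in $B_\pi$ which makes no further move. A path in $B_\pi$ agrees with $\omega^\pi$ before time $\tau_{j+1}$. Therefore, for every stopping time $T$,
\begin{equation}\label{threshold}
B_\pi\cap\{\tau_{j+1}\le T\}=B_\pi\cap\{\tau_{j+1}\le T(\omega^\pi)\},
\end{equation}
and $T=T(\omega^\pi)$ on the rest of $B_\pi$.

\begin{proposition}\label{upper}
Let $m\ge2$, $n\ge2$ and $0<\varepsilon\le1$. There is a family $\Tt$ of at most $C\varepsilon^{-2}n^{m-1}\log^4n$ stopping times such that $\Delta(P)\le w_m+\varepsilon$ for all $P\in\Cc(\Tt)$.
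\end{proposition}

\begin{proof}
\step1 Let $\Dd$ be the set of dyadic intervals $(k2^r,(k+1)2^r]\subseteq(0,n]$, with integers $k,r\ge0$, and let $\ell:=1+\lfloor\log_2n\rfloor$. Then $|\Dd|\le2n$, and each date lies in at most $\ell$ of these intervals. Each $(0,t]$ with $t\le n$ is a disjoint union of at most $\ell$ of them. For a pattern $\pi$ of length $j<m$ and $I\in\Dd$, put
$$D(\pi,I):=(Y_{j+1}-Y_j)1_{B_\pi\cap\{\tau_{j+1}\in I\}},\qquad z(\pi,I):=E_P[D(\pi,I)].$$
The events $B_\pi$ of a given length are disjoint, so
\begin{equation}\label{l1}
\sum_{\pi,I}|z(\pi,I)|\le mL\ell .
\end{equation}
For any stopping time $T$ we have
$$X_{T\wedge\sigma_m}-x=\sum_{j<m}(Y_{j+1}-Y_j)1_{\{\tau_{j+1}\le T\}}.$$
By \eqref{threshold}, $E_P[X_{T\wedge\sigma_m}]-x$ is then a sum of distinct coordinates of $z$, with at most $\ell$ coordinates for each pattern.

\step2 For each $j<m$, split the patterns of length $j$ into groups $\Gamma$ of size at most $n$. Since $m\ge2$, a total of $O(n^{m-2})$ groups suffices. Apply Lemma \ref{hash} to each $\Gamma\times\Dd$, with $s:=n\ell$ and $\theta:=\varepsilon/(4mL\ell)$.

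By injectivity, a bucket consists of pairs $(\pi,(a_\pi,b_\pi])$ with \emph{distinct} patterns $\pi$ of the same length $j$. For these patterns we define
$$T':=(a_\pi\vee\sigma_j)\wedge\sigma_{j+1},\qquad T'':=(b_\pi\vee\sigma_j)\wedge\sigma_{j+1}\qquad\text{on }B_\pi,$$
and we set $T'=T'':=\sigma_j$ elsewhere. The events $B_\pi$ are disjoint and belong to $\F_{\sigma_j}$, so $T'$ and $T''$ are stopping times. Moreover, $X_{T''}-X_{T'}$ is the sum of $D$ over the bucket.

Let $\Tt$ consist of $\Uu_m$ and all these stopping times. Its size is $O(n^{m-2}db)=O(\varepsilon^{-2}n^{m-1}\log^4n)$.

\step3 If $P\in\Cc(\Tt)$, then $z$ has sum zero on every bucket. The sum found in Step 1 uses at most $s$ coordinates from each group. By Lemma \ref{hash} and \eqref{l1},
$$\big|E_P[X_{T\wedge\sigma_m}]-x\big|\le4\theta mL\ell=\varepsilon$$
for every $T$. Lemma \ref{tail} completes the proof.
\end{proof}

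\subsection{The residual bias $W(n,N)$.}\label{S23}

The lower bounds use martingales made of two pieces.

\vspace{2mm}
The \emph{ladder} from $z\in\{1,\dots,L-1\}$, with dates $u_1<\dots<u_{L-z}$, can move only at these dates. At each of them, if its position is $y>0$, it goes to $y+1$ with probability $y/(y+1)$ and crashes to $0$ otherwise. It stays at $0$ after a crash. The ladder is a martingale, and it reaches $y\ge z$ with probability $z/y$. So its expected maximum is $z+g(z)$, and each of its paths has probability at least $L^{-2}$.

\vspace{2mm}
Let $m\ge1$, let $n$ be large, and put $n':=\lfloor n/2\rfloor$. An \emph{opening} $\gamma$ consists of dates $1\le t_1<\dots<t_m\le n'$ and signs $\xi_1,\dots,\xi_m$. It defines a path on $[0,n']$ which starts at $x$ and moves by $\xi_i$ at time $t_i$, unless it has already reached $0$ or $L$. The set $G$ of openings has $2^m\binom{n'}m$ elements, which is of order $n^m$. If $\gamma$ is uniform on $G$, the path is a martingale, and its final value has the law of $S_m$. We call $\gamma$ \emph{live} if this final value is neither $0$ nor $L$. A live opening is determined by its path.

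A \emph{reference law} is obtained by drawing $\gamma$ uniformly and, if $\gamma$ is live, continuing with a ladder whose dates lie in $(n',n]$ and may depend on $\gamma$. Otherwise the path stays constant. Every reference law is a martingale law.

\begin{proposition}\label{lower}
Let $m\ge1$. For each $n$ let $V_n$ be a linear space of functions on $\Omega_n$ which have expectation zero under all martingale laws. If $\dim V_n=o(n^m\log n)$, then
$$\liminf_{n\to\infty}\ \max\big\{\Delta(P):\ E_P[f]=0\text{ for all }f\in V_n\big\}\ge w_m.$$
\end{proposition}

\begin{proof}
Write $w\in[0,L]$ for the maximum and $N$ for $\dim V_n$. Fix $\eta>0$.

\step1 By linear programming duality, for every stopping time $T$ there is $f_T\in V_n$ such that
$$X_T-x\le w+f_T\qquad\text{on }\Omega_n.$$
In particular $f_T\ge-2L$. Let $\Omega'$ be the union of the supports of all reference laws. Each path of $\Omega'$ has probability at least $2^{-m}L^{-2}$ under some martingale law, as we see by freezing all its dates. Since $f_T$ has mean zero under this law, we get $|f_T|\le R:=2^{m+1}L^3$ on $\Omega'$.

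\step2 Let $G'$ be the set of live openings and $J:=\{n',\dots,n\}$. For $u\in J^{G'}$, let $T_u$ be the stopping time equal to $u(\gamma)$ if the path on $[0,n']$ is that of $\gamma\in G'$, and equal to $n'$ otherwise.

Consider the restrictions of $V_n$ to $\Omega'$ with the supremum norm. The ball of radius $R$ in this space is covered by at most $(1+2R/\eta)^N$ balls of radius $\eta$. Hence there are one function $f\in V_n$ and a set $\mathcal A\subseteq J^{G'}$ such that
\begin{equation}\label{common}
|\mathcal A|\ge\frac{|J|^{|G'|}}{(1+2R/\eta)^N},\qquad \max_{u\in\mathcal A}X_{T_u}-x\le w+\eta+f\quad\text{on }\Omega'.
\end{equation}
Call $\gamma\in G'$ \emph{bad} if $J_\gamma:=\{u(\gamma):u\in\mathcal A\}$ has fewer than $L$ elements. If $k$ openings are bad, then $|\mathcal A|\le L^k|J|^{|G'|-k}$. Therefore
$$k\le\frac{N\log(1+2R/\eta)}{\log(|J|/L)}=o(|G|).$$

\step3 We now choose a reference law $Q$. If $\gamma$ is live and not bad, with final value $z$, we pick $u_0<u_1<\dots<u_{L-z}$ in $J_\gamma$ and use $u_1,\dots,u_{L-z}$ as ladder dates. For bad openings we use any dates. After a live opening which is not bad, $\max_{u\in\mathcal A}X_{T_u}$ is the maximum of the ladder. After an opening which is not live, it is the final value $z$, and $g(z)=0$. As $E_Q[f]=0$, taking expectations in \eqref{common} gives
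$$w+\eta\ge E[S_m+g(S_m)]-\frac{Lk}{|G|}-x=E[g(S_m)]-o(1).$$
The same holds with $L-X$ in place of $X$, and $\eta$ is arbitrary.
\end{proof}

\begin{theorem}\label{main}
Let $N=N(n)$.
\begin{enumerate}
\item If $4L\le N\le n/L-1$, then $W(n,N)=w_0$.
\item If $N\ge3n$ and $N=o(n\log n)$, then $W(n,N)\to w_1$.
\item If $m\ge2$, $\;n^{m-1}\log^4n=o(N)$ and $N=o(n^m\log n)$, then $W(n,N)\to w_m$.
\end{enumerate}
In particular,
$$\lim_{n\to\infty}W(n,n^\alpha)=\begin{cases}w_0,&0<\alpha<1,\\ w_{\lceil\alpha\rceil},&\alpha>1.\end{cases}$$
\end{theorem}

\begin{proof}
The lower bounds in items 2 and 3 follow from Proposition \ref{lower}, applied to the span of the functions $X_T-x$, $T\in\Tt$. The upper bound in item 3 is Proposition \ref{upper}. Those in items 1 and 2 follow from Proposition \ref{natural}, since $|\Nn_0|\le4L$ and $|\Nn_1|\le2n+C$.

It remains to prove the lower bound in item 1. Let $|\Tt|\le N$. We choose dates $0<a_x<\dots<a_{L-1}<n$ inductively. Let $\omega^y$ be the path which rises by one at each of $a_x,\dots,a_{y-1}$ and then stays at $y$. We take $a_y$ different from all the values $T(\omega^y)$, $T\in\Tt$. This is possible among any $|\Tt|+1$ consecutive dates, and $L(N+1)\le n$.

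Let $P$ be the law of the ladder from $x$ with these dates, modified so that a crash due at time $a_y$ takes place at time $a_y+1$. For $T\in\Tt$ this modification does not change $X_T$. Indeed, if $T(\omega^y)<a_y$, then both paths are stopped before they differ. If $T(\omega^y)>a_y$, then both are stopped at the value $0$. Hence $P\in\Cc(\Tt)$.

Now stop at the first date $a_y$ at which the price fails to rise, or at $n$ if there is none. Under $P$ this rule collects the maximum of the ladder, so $\Delta(P)\ge g(x)$. The reflected construction gives $g(L-x)$.
\end{proof}

\subsubsection*{Example.}
Take $L=3$ and $x=1$. Then $g(1)=5/6$ and $g(2)=2/3$. The walk survives $m$ steps along a single path, which has probability $2^{-m}$. Hence $W(n,n^\alpha)\to\frac56\,2^{-\lceil\alpha\rceil}$ for all $\alpha>1$. In the limit, $n^{1.01}$ well-chosen stopping times do as well as $n^2$.

\subsection{Real-valued processes.}\label{S24}

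In this subsection the paths take values in $[0,1]$ and start at $1/2$, and stopping times are Borel functions of the path. An arbitrarily long message can now be hidden in the low-order digits of a single price. We therefore measure the distance to the martingales at a given resolution.

\begin{definition}
A process $X$ is \emph{$(\varepsilon,\delta)$-close to a martingale} if it can be coupled with a $[0,1]$-valued martingale $M$, in its own filtration, so that $\max_t|X_t-M_t|\le\varepsilon$ with probability at least $1-\delta$. We denote by $N(n,\varepsilon,\delta)$ the least size of a family $\Tt$ such that every process in $\Cc(\Tt)$ is $(\varepsilon,\delta)$-close to a martingale.
\end{definition}

\begin{theorem}\label{real}
There are absolute constants $c,C>0$ with the following property. For $0<\varepsilon,\delta\le c$ and $n\ge\kappa:=\varepsilon^{-2}\log(1/\delta)$,
$$\Big(\frac{2n}\kappa\Big)^{c\kappa}\le N(n,\varepsilon,\delta)\le\Big(\frac{2n}\kappa\Big)^{C\kappa}.$$
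\end{theorem}

\begin{proof}
\step1 We construct the family. Put $h:=\varepsilon/6$, $k:=\lceil\log_4(1/\delta)\rceil$ and $\kappa_1:=\lceil2k/h^2\rceil$, so that $\kappa\le\kappa_1\le C\kappa$. We define an adapted process $\widehat X_t=\frac12+hZ_t$, with $Z_t$ an integer and $Z_0=0$. If $|X_t-\widehat X_{t-1}|\le3h$, then $\widehat X_t:=\widehat X_{t-1}$. Otherwise $\widehat X_t$ is the point of $\frac12+h\mathbb Z$ nearest to $X_t$, ties being broken upwards. Thus $|X_t-\widehat X_t|\le3h$ at all times. At a jump of $Z$ we have $|X_t-\widehat X_t|\le h/2$ and $|Z_t-Z_{t-1}|\ge3$.

Let $(\mathcal G_t)_t$ be the filtration of $Z$, and let $v_t:=\sum_{1\le u\le t}|Z_u-Z_{u-1}|$, with $v_{-1}=v_0=0$. Call an atom $B$ of $\mathcal G_t$ \emph{tested} if $v_{t-1}\le\kappa_1$ on $B$. Let $\Tt$ be the family associated with the trades $(t,n,B)$, where $t<n$ and $B$ is tested. Counting the integer points of an $\ell_1$-ball, we find
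$$|\Tt|\le2n\,(h^{-1}+2)\,2^{\kappa_1}\binom{n+\kappa_1}{\kappa_1}\le\Big(\frac{2n}\kappa\Big)^{C\kappa}.$$

\step2 Let $P\in\Cc(\Tt)$ and $M_t:=E_P[X_n|\mathcal G_t]$. On tested atoms we have $M_t=E_P[X_t|\mathcal G_t]$. Hence on these atoms $|M_t-\widehat X_t|\le3h$, and $|M_t-\widehat X_t|\le h/2$ if $t=0$ or $t$ is a jump time of $Z$. In particular, $\max_t|X_t-M_t|\le\varepsilon$ on $\{v_n\le\kappa_1\}$.

Sample $M$ at $0$ and at the jump times of $Z$, truncated at $n$. Let $\Sigma$ be the sum of the squared increments of the sampled martingale. A jump of $Z$ of size $j\ge3$ on a tested atom contributes at least $h^2(j-1)^2\ge h^2j$ to $\Sigma$. This includes the jump which takes $v$ above $\kappa_1$. So $v_n>\kappa_1$ implies $\Sigma>2k$.

For a $[0,1]$-valued martingale, each squared increment is at most $1$, and the conditional expectation of the sum of all future ones is at most $1/4$. When the partial sum first exceeds $2(i-1)$, it is at most $2i-1$. It then goes on to exceed $2i$ with conditional probability at most $1/4$. Therefore $P(\Sigma>2k)\le4^{-k}\le\delta$, which proves the upper bound.

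\step3 For the lower bound put $a:=\lfloor1/(12\varepsilon)\rfloor$ and $\kappa_0:=\lfloor\kappa/3000\rfloor$. We may assume $a\ge2$, $\kappa_0\ge1$ and $\sqrt\delta<1/36$. On $[0,n-1]$ let $X$ make fair steps $\pm3\varepsilon$ at a uniformly chosen set of $\kappa_0$ dates in $\{1,\dots,n-1\}$, with absorption at $\frac12\pm3\varepsilon a$. Let $H$ be the set of histories on $[0,n-1]$ which are not absorbed. They are equally likely, and $|H|\ge\binom{n-1}{\kappa_0}$. Using the eigenfunction $\cos(\pi j/2a)$ of the absorbed walk, their total probability satisfies
$$p\ge\cos^{\kappa_0}\Big(\frac\pi{2a}\Big)\ge e^{-\kappa_0(\pi/2a)^2}\ge e^{-1500\,\varepsilon^2\kappa_0}\ge\sqrt\delta .$$
After $\omega\in H$, let the last step be $\pm1/4$ with conditional mean $s(\omega)/4$, where $s\in[-1,1]^H$. After the other histories let it be $0$.

Let $\Tt$ be any family with $|\Tt|\le|H|/2$. The choice $s=0$ gives a martingale, so membership of $\Cc(\Tt)$ amounts to $|\Tt|$ homogeneous linear equations in $s$. At a vertex of the polytope of solutions, all but at most $|\Tt|$ coordinates equal $\pm1$. Fix such a vertex. One of the two signs, say $+1$, is taken on a set $H_+\subseteq H$ of probability at least $p/4$.

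Suppose that this process is coupled with a martingale $M$ as in the definition. Let $B$ be the event that $(M_t)_{t<n}$ is uniformly within $\varepsilon$ of some element of $H_+$. Distinct histories of $X$ are at least $3\varepsilon$ apart. So, where the coupling succeeds, $B$ occurs exactly when the history of $X$ lies in $H_+$. Consequently
$$0=E[(M_n-M_{n-1})1_B]\ge\Big(\frac14-2\varepsilon\Big)\Big(\frac p4-\delta\Big)-\delta\ge\frac{\sqrt\delta}{32}-\frac{9\delta}8>0,$$
a contradiction. Hence $N(n,\varepsilon,\delta)>|H|/2\ge(2n/\kappa)^{\kappa_0}$.
\end{proof}

\section{Efficient stopping times}\label{S3}

We turn to the form of the problem in which every practical stopping time is allowed. We read ``practical'' as ``computed by a small circuit''. The circuit may depend on the law of the process, so the way in which the rule was found is immaterial.

Circuits are Boolean with fan-in two, and their size is the number of gates. Paths are encoded by their increments. We denote by $\Ss(n,s)$ the set of stopping times whose binary expansion is computed from the path by a circuit of size at most $s$.

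\begin{definition}\label{mpp}
A sequence of laws $(P_n)_n$, where $P_n$ is defined on paths of length $n$, is a \emph{martingale for practical purposes} if, for every integer $c\ge1$ and all sufficiently large $n$,
$$\big|E_{P_n}[X_T-X_0]\big|\le n^{-c},\qquad T\in\Ss(n,n^c).$$
\end{definition}

\subsection{Efficient stopping times on a fixed grid.}\label{S31}

We return to $\Omega_n$. Let $W^{\rm circ}(n,s,\eta)$ be the largest bias of a law satisfying $|E_P[X_T]-x|\le\eta$ for all $T\in\Ss(n,s)$.

\begin{theorem}\label{circ}
Let $\alpha>1$ be non-integer and $m:=\lceil\alpha\rceil$. Let $\eta_n\to0$, with $\eta_n\ge n^{-\beta}$ for some $\beta<(m-\alpha)/2$. Then
$$\lim_{n\to\infty}W^{\rm circ}(n,n^\alpha,\eta_n)=w_m.$$
In particular, every martingale for practical purposes on $(\Omega_n)_n$ satisfies $\Delta(P_n)\to0$.
\end{theorem}

\begin{proof}
\step1 One scan of the path, with $O(n\log n)$ gates, computes the first $m$ moves and any member of $\Uu_m$. Let $T$ be an arbitrary stopping time, and let $\pi_j$ be the pattern of the first $j$ moves. By \eqref{threshold}, $T\wedge\sigma_m$ equals $T(\omega^{\pi_j})$ for the least $j<m$ such that $\tau_j\le n$ and $T(\omega^{\pi_j})<\tau_{j+1}$. It equals $\sigma_m$ if there is no such $j$.

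So $T\wedge\sigma_m$ can be computed from a table with $O(n^{m-1})$ entries, by a circuit of size $O(n^{m-1}\log n)=o(n^\alpha)$. Lemma \ref{tail} gives $W^{\rm circ}(n,n^\alpha,\eta_n)\le w_m+C\eta_n$ for large $n$.

\step2 Let $Q$ be any reference law of Subsection \ref{S23}. For each opening $\gamma\in G$, draw independently one path $\omega_\gamma$ from the conditional law of $Q$ given $\gamma$. Let $P$ be the empirical law of these $|G|$ paths. For $F:\Omega_n\to[0,L]$, Hoeffding's inequality shows that $|E_P[F]-E_Q[F]|>\eta_n$ has probability at most $2\exp(-2|G|\eta_n^2/L^2)$.

We have $\log|\Ss(n,n^\alpha)|=O(n^\alpha\log n)=o(|G|\eta_n^2)$. Hence, for large $n$, some realisation of $P$ satisfies $|E_P[F]-E_Q[F]|\le\eta_n$ for all $F=X_T$ with $T\in\Ss(n,n^\alpha)$, and also for $F=\max_{t\ge n'}X_t$.

Under $P$ the whole path is determined at time $n'$, so some stopping time attains $\max_{t\ge n'}X_t$ almost surely. Thus $\Delta(P)\ge E[g(S_m)]-\eta_n$. The reflected construction gives $E[g(L-S_m)]-\eta_n$.

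The last assertion follows because $w_m\to0$.
\end{proof}

\subsection{Indistinguishability from true martingales.}\label{S32}

From now on $X_0=0$ and the increments $d_t:=X_t-X_{t-1}$ lie in $\{-1,0,1\}$. The range of the price is no longer fixed.

\begin{definition}
Two sequences of laws $(P_n)_n$ and $(Q_n)_n$ are \emph{indistinguishable} if, for every integer $c\ge1$ and all sufficiently large $n$, we have $|P_n(B)-Q_n(B)|\le n^{-c}$ for all events $B$ decided by circuits of size at most $n^c$.
\end{definition}

A sequence which is indistinguishable from a sequence of martingales is a martingale for practical purposes. To see this, test the events $\{X_T\ge y\}$. We study the converse.

Recall that $\PSPACE$ is the class of languages decidable in polynomial space, and $\Ppoly$ is the class of those decidable by circuits of polynomial size. We need two known tools. The first is the backward recursion for superhedging prices.

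\begin{lemma}\label{super}
Let $F$ be a function of the path with values in $[0,1]$. Set $V_n:=F$ and, for a sequence $h$ of $t<n$ increments,
\begin{align*}
V_t(h)&:=\max\Big\{V_{t+1}(h,0),\ \tfrac12\big(V_{t+1}(h,1)+V_{t+1}(h,-1)\big)\Big\},\\
H_t(h)&:=\tfrac12\big(V_{t+1}(h,1)-V_{t+1}(h,-1)\big).
\end{align*}
Then $F\le V_0+\sum_{t<n}H_td_{t+1}$ on every path. Moreover, $V_0$ is the maximum of $E_Q[F]$ over all martingale laws $Q$. It is attained by a law which, after each history, either stays still or makes a fair step $\pm1$.
\end{lemma}

\begin{proof}
We have $V_{t+1}\le V_t+H_td_{t+1}$ for each of the three values of $d_{t+1}$. This gives the pathwise inequality, and hence $E_Q[F]\le V_0$. Equality holds for the law which follows a maximising choice after each history.
\end{proof}

The second tool is the theorem $\mathsf{IP}=\PSPACE$ of \cite{LFKN,Sha}, in its form with public coins and perfect completeness, see also \cite{FGMSZ}.

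\begin{theorem}\label{IP}
For every language in $\PSPACE$ there are an increasing polynomial $q$ and a polynomial-time predicate $R$ with the following property. On input $v$, for $i=1,\dots,q(|v|)$, a prover announces a bit $a_i$, depending on $v$ and $\xi_1,\dots,\xi_{i-1}$, and then an independent fair sign $\xi_i$ is drawn. If $v$ is in the language, some prover achieves $R(v,a,\xi)=1$ for all $\xi$. Otherwise, every prover achieves it with probability at most $1/4$.
\end{theorem}

In the next proof, the minimax and sampling arguments are those used for computational entropy in \cite{BSW} and for hard distributions in \cite{Imp}. The idea of embedding an interactive proof in a sequence of observations appears in \cite{FV}, in the context of testing forecasters.

\begin{theorem}\label{pspace}
The following assertions are equivalent:
\begin{enumerate}
\item[i)] $\PSPACE\subseteq\Ppoly$.
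\item[ii)] Every martingale for practical purposes is indistinguishable from a sequence of martingales with increments in $\{-1,0,1\}$.
\item[iii)] If the events $B_n$ are decided by circuits of polynomial size, and $Q(B_n)\to0$ uniformly over martingale laws $Q$, then $P_n(B_n)\to0$ for every martingale for practical purposes.
\end{enumerate}
If i) fails, there is a counterexample to iii) with $Q(B_n)\le(5/8)^{\sqrt n}$ for all martingale laws $Q$, and $P_n(B_n)=1$ for infinitely many $n$.
\end{theorem}

\begin{proof}
Clearly ii) implies iii). Step 1 shows that i) implies ii). Steps 2 to 4 construct the counterexample when i) fails.

\step1 Assume i), and let $(P_n)_n$ be a martingale for practical purposes. Fix $c$ and put $\varepsilon:=n^{-c}$. We show that, for all large $n$, some martingale law is within $\varepsilon$ of $P_n$ on all events decided by circuits of size $n^c$. Assertion ii) then follows by letting $c$ increase slowly with $n$.

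Suppose that no such law exists for a given $n$. The martingale laws form a polytope. By the minimax theorem there is a convex combination $\bar F$ of these circuits and their negations such that $E_{P_n}[\bar F]-E_Q[\bar F]\ge\varepsilon$ for all martingale laws $Q$. By Hoeffding's inequality and a union bound over the $3^n$ paths, $\bar F$ is uniformly within $\varepsilon/4$ of an average $F$ of $r=O(n/\varepsilon^2)$ of them. Lemma \ref{super} gives
$$\sum_{t<n}E_{P_n}[H_td_{t+1}]\ge E_{P_n}[F]-V_0\ge\varepsilon/2.$$
Now $H_t=\int_0^{1/2}\big(1_{\{H_t>a\}}-1_{\{H_t<-a\}}\big)\,da$. So there are $t$ and an event $B$, of the form $\{H_t>a\}$ or $\{H_t<-a\}$, such that
$$\big|E_{P_n}[1_Bd_{t+1}]\big|\ge\frac\varepsilon{2n}.$$

All values of $r2^nV_t$ and $r2^nH_t$ are integers with polynomially many digits, and we may take $r2^na$ to be an integer. The recursion can be evaluated depth first. Hence the problem of deciding whether a history lies in $B$, given the history, $n$ in unary, the $r$ circuits, the sign and $a$, belongs to $\PSPACE$. By i), $B$ is decided by a circuit of size $n^{c'}$, where $c'$ depends only on $c$.

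Both $t$ and $t+1_B$ are then stopping times of polynomial size, and one of them satisfies $|E_{P_n}[X_T]|\ge\varepsilon/(4n)$. By Definition \ref{mpp} this is impossible for large $n$.

\step2 Suppose now that some language lies in $\PSPACE$ but not in $\Ppoly$. Let $\chi$ be $+1$ on this language and $-1$ outside it. We claim that there are integers $2\le k_1<k_2<\dots$ and laws $\mu_j$ on $\{0,1\}^{k_j}$ such that
\begin{equation}\label{hard}
\big|E_{\mu_j}[\chi D]\big|\le k_j^{-j}
\end{equation}
for all $\pm1$-valued circuits $D$ of size at most $k_j^j$.

If not, there is $j$ such that, for all large $k$ and every law on $\{0,1\}^k$, some circuit of size $k^j$, or its negation, has correlation at least $k^{-j}$ with $\chi$. By the minimax theorem, some convex combination $\bar D$ of these satisfies $\chi\bar D\ge k^{-j}$ everywhere. By Hoeffding's inequality and a union bound, a majority of $O(k^{2j+1})$ of them computes $\chi$ on $\{0,1\}^k$. This contradicts the choice of the language.

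\step3 Apply Theorem \ref{IP} to the language $\{(u,e):e=\chi(u)\}$. Fix $j$, and write $k:=k_j$, $q:=q(k+1)$ and $b:=k+1+2q$. From a block of $b$ increments we read
$$u:=(|d_1|,\dots,|d_k|),\quad e:=d_{k+1},\quad a_i:=|d_{k+2i}|,\quad \xi_i:=d_{k+2i+1}\quad(1\le i\le q).$$
The block is \emph{valid} if $e$ and all the $\xi_i$ are non-zero and $R((u,e),a,\xi)=1$. For $n=n_j:=b^2$, let $B_n$ be the event that all $b$ consecutive blocks are valid. For the other $n$ let $B_n:=\emptyset$. These events are decided by circuits of polynomial size.

Under a martingale law, a block is valid with conditional probability at most $5/8$, given the previous blocks. By Lemma \ref{super} it is enough to check this for laws which always either stay still or make a fair step. Staying still at the position of $e$ or of some $\xi_i$ invalidates the block. If a fair step is made at the position of $e$, then $e\ne\chi(u)$ with probability $1/2$. In that case the bits $a_i$ are those of a randomised prover of a false statement, who succeeds with probability at most $1/4$. This gives the bound $\frac12+\frac18$. Hence $Q(B_n)\le(5/8)^{\sqrt n}$.

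\step4 For $n=n_j$, we define $P_n$ by taking independent blocks of the following kind. The word $u$ has law $\mu_j$, and $e:=\chi(u)$. The $\xi_i$ are independent fair signs, and the $a_i$ are supplied by the successful prover. The increments which carry the bits of $u$ and $a$ receive independent fair signs. Then $P_n(B_n)=1$. For the other $n$, let $P_n$ be the law of the constant path.

Fix $c$, and let $T\in\Ss(n,n^c)$ with $n=n_j$. We have
$$E_{P_n}[X_T]=\sum_tE_{P_n}\big[1_{\{T\ge t\}}d_t\big].$$
Every increment has conditional mean zero, except for the $b$ increments which carry a value $e$. Let $t$ be the date of one of these. The indicator $1_{\{T\ge t\}}$ depends only on $d_1,\dots,d_{t-1}$, so it can be computed by running $T$ with all later increments set to zero.

Condition on the previous blocks and on the $k$ signs attached to the current word $u$. These are independent of $u$. The indicator becomes $(1+D(u))/2$, where $D$ is a $\pm1$-valued circuit of size $n^c+O(n)$. Since $n_j$ is bounded by a fixed polynomial in $k_j$, this size is at most $k_j^j$ for large $j$. Applying \eqref{hard} to $D$ and to the constant circuit, we obtain
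$$\big|E_{P_n}[X_T]\big|\le b\,k_j^{-j}\le n^{-c}$$
for large $j$. So $(P_n)_n$ is a martingale for practical purposes, and iii) fails.
\end{proof}

\begin{remark}
The inclusion in i) would give polynomial-size circuits for every problem in $\mathsf{NP}$, and it is generally believed to be false. If it is false, an efficient observer can see afterwards that a path is incompatible with every martingale model, although no efficient stopping rule could profit from it.
\end{remark}

\section{Conclusions.}

For bounded prices, polynomially many optional stopping identities do define a tractable class. Its members are close to true martingales, in total variation on a fixed grid and uniformly for real values. The degree of the polynomial governs the accuracy. On a grid, the optimal residual bias converges to the explicit value $w_{\lceil\alpha\rceil}$, and no system of $n^\alpha$ linear constraints satisfied by all martingales does better.

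\vspace{2mm}
For non-integer $\alpha>1$, testing all stopping times of circuit size $n^\alpha$ gives the same limit. When the range of the price grows with $n$, martingales for practical purposes coincide with the processes indistinguishable from martingales precisely when $\PSPACE\subseteq\Ppoly$.

\vspace{2mm}
Some finer points are not settled here. We have not described $W(n,N)$ inside the transition windows, namely $n/L\le N\le3n$ and the range between $n^m\log n$ and $n^m\log^4n$. Theorem \ref{circ} leaves out integer exponents. Finally, the family of Proposition \ref{upper} is obtained by a random choice, whereas $\Nn_m$ is explicit.

\end{document}
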